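\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ov}{\overline}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Symmetric Hadamard matrices with real diagonal]{A short classification of symmetric $6\times 6$ complex Hadamard matrices with real diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matolcsi and Sz\"oll\H{o}si proved that every dephased, symmetric complex Hadamard matrix of order $6$ with real diagonal is equivalent to Tao's matrix $S_6$ or to Di\c{t}\u{a}'s matrix $D_6$. We give a short, self-contained proof. An identity for triples of unimodular numbers shows that, apart from one explicit exception, two rows with the same diagonal entry differ by two transpositions. The exception gives $D_6$, and otherwise the pigeonhole principle gives $S_6$. We also verify by hand the one-parameter family of Matolcsi and Sz\"oll\H{o}si joining $F_6$ to $D_6$.
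\end{abstract}

\maketitle

{\bf 2020 Mathematics Subject Classification.} Primary 05B20, secondary 15B34.

{\bf Keywords and phrases.} {\it Complex Hadamard matrices, Haagerup's trick}

\section{Introduction}\label{sec:intro}

The names $F_6$, $D_6$ and $S_6$ are taken from the catalogue \cite{TZ}. A {\it complex Hadamard matrix} is a square matrix with unimodular entries and pairwise orthogonal rows. It is {\it dephased} if its initial row and column consist of $1$'s. Two such matrices are {\it equivalent} if one arises from the other by permuting rows and columns and multiplying them by unimodular numbers.

Haagerup \cite{H} settled the classification up to order $5$. In order $6$ the first results assumed some symmetry. Beauchamp and Nicoara \cite{BN} found all self-adjoint matrices, and Matolcsi and Sz\"oll\H{o}si \cite{MS} found all dephased, symmetric ones with real diagonal. Later came Karlsson's three-parameter family \cite{K} and Sz\"oll\H{o}si's four-parameter construction \cite{Sz}. A recent preprint of C\'ardenes Wuttig and Tindall \cite{CT} shows that every matrix of order $6$ can be reconstructed from a suitable $3\times3$ corner.

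This note gives a simpler proof of the classification in \cite{MS}. The original argument, the only one we know of, picks three equal diagonal entries and treats their two possible signs separately. For $+1$ it expands and factors a polynomial in three variables and then excludes several of its roots. For $-1$ it examines eight configurations of the entries. Matszangosz and Sz\"oll\H{o}si \cite{MaSz} have since described all dephased matrices of order $6$ with entries $-1$ in three distinct columns, without assuming symmetry, by means of Gr\"obner basis computations.

We keep two ideas from \cite{MS}: the choice of three equal diagonal entries, and the use of Haagerup's trick. Adding up several instances of the trick goes back to \cite{BN,MS}, and applying it to each column of a $3\times3$ block is part of the method of \cite{Sz}. The new point is that for two rows with the same diagonal entry each instance factors, and the three factors add up to a single identity (Lemma \ref{triples}). This identity determines one row from the other, for both signs at once. No classification result is used.

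Section \ref{sec2} contains the complete proof. Section \ref{sec3}, which is not needed for it, treats the second theorem of \cite{MS}, the existence of a non-affine family of symmetric matrices. There a change of variables replaces the computer verification.

\section{Symmetric matrices with real diagonal}\label{sec2}

We number rows and columns by $0,\dots,5$, write $r_j$ for row $j$ of $H=[h_{jk}]$, and put $\omega=e^{2\pi\ii/3}$. If $H$ is dephased, then each of $r_1,\dots,r_5$ has sum zero. To {\it relabel} means to apply one permutation of $1,\dots,5$ to both the rows and the columns. We begin with Haagerup's trick.

\begin{lemma}[\cite{H}]\label{trick}
If $a_1,a_2,b_1,b_2$ are unimodular, then the product $(a_1+a_2)(\ov b_1+\ov b_2)(\ov a_1b_1+\ov a_2b_2)$ is real.
\end{lemma}

\begin{proof}
Conjugation multiplies the three factors by $\ov a_1\ov a_2$, $b_1b_2$ and $a_1a_2\ov b_1\ov b_2$, respectively.
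\end{proof}

Two standard facts will be used as well.
\begin{itemize}
\item[(A)] Unimodular numbers $u,v$ with $u+v\ne0$ are determined, up to order, by their sum. Indeed, $uv=(u+v)/(\ov u+\ov v)$.
\item[(B)] Four unimodular numbers with sum zero form two pairs of opposite numbers. This follows from (A).
\end{itemize}

Let
\begin{equation}\label{pent}
P(\varepsilon,x)=\left[\begin{array}{cccccc}
1&1&1&1&1&1\\
1&\varepsilon&x&x&\ov x&\ov x\\
1&x&\varepsilon&\ov x&x&\ov x\\
1&x&\ov x&\varepsilon&\ov x&x\\
1&\ov x&x&\ov x&\varepsilon&x\\
1&\ov x&\ov x&x&x&\varepsilon
\end{array}\right].
\end{equation}
The entries $x$ mark the sides of the pentagon with consecutive vertices $1,2,4,5,3$, and the entries $\ov x$ mark its diagonals. The diagonals form a pentagon too, so $P(\varepsilon,\ov x)$ is a relabelling of $P(\varepsilon,x)$. The matrices $S_6$ and $D_6$ of \cite{TZ} are relabellings of $P(1,\omega)$ and $P(-1,\ii)$, respectively.

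\begin{theorem}[\cite{MS}]\label{main}
Every dephased, symmetric complex Hadamard matrix $H$ of order $6$ with real diagonal is equivalent to $S_6$ or $D_6$. More precisely, $H$ is a relabelling of $P(1,\omega)$ or $P(-1,\ii)$.
\end{theorem}

The proof rests on the following identity.

\begin{lemma}\label{triples}
Let $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ be triples of unimodular numbers with the same sum $s$, such that $\rho=\sum_l a_l\ov b_l$ is real. If $a_l\ne b_l$ for every $l$, then
\begin{equation}\label{key}
(\rho+1)^2=(\rho-1)(|s|^2-1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $l$, and put $z=a_l\ov b_l\ne1$ and $q=s\ov b_l+\ov s a_l$. Note that $\ov zq=\ov q$. By Lemma \ref{trick}, applied to the other two coordinates, the number
\[
(s-a_l)(\ov s-\ov b_l)(\rho-\ov z)=\rho|s|^2-1+\rho z-|s|^2\ov z-\rho q+\ov q
\]
is real. It has the same imaginary part as
\[
Y=(\rho+|s|^2)(1+z)-(\rho+1)q,
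\]
so $Y$ is real. Hence $\ov zY=\ov Y=Y$, and therefore $Y=0$. Summing over $l$ we get
\[
(\rho+|s|^2)(3+\rho)=2(\rho+1)|s|^2,
\]
which rearranges to \eqref{key}.
\end{proof}

For the rest of this section $H$ is as in Theorem \ref{main}. Call a row {\it special} if it is a rearrangement of $(1,-1,\ii,\ii,-\ii,-\ii)$.

\begin{lemma}\label{swap}
Suppose that $H$ has no special row, and that $h_{jj}=h_{kk}$ for some $1\le j<k\le5$. Then $r_j$ and $r_k$ agree in exactly one of the three columns outside $\{0,j,k\}$, and their entries in the other two are interchanged.
\end{lemma}

\begin{proof}
Put $\varepsilon=h_{jj}=\pm1$ and $w=h_{jk}$. Let $a$ and $b$ be the triples of entries of $r_j$ and $r_k$ in those three columns. By the orthogonality of $r_0,r_j,r_k$, their common sum and their inner product are
\[
s=-(1+\varepsilon+w),\qquad \rho=-1-2\varepsilon\,\Re[w].
\]
In particular $\rho$ is real, $\rho\le1$ and $|s|\ge1$.

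Suppose that $a_l\ne b_l$ for every $l$. The right side of \eqref{key} is at most $0$, so $\rho=-1$, and then $|s|=1$. This means that $w=\pm\ii$ and $\varepsilon=-1$. By (B), each triple consists of $-w$ and a pair of opposite numbers. The two entries $-w$ are in different positions, so we may write $a=(-w,u,-u)$ and $b=(v,-w,-v)$. Then
\[
0=\rho+1=(u-w)(\ov v-\ov w),
\]
so $r_j$ or $r_k$ is special, a contradiction.

Thus we may assume that $a_3=b_3$, and so $a_1+a_2=b_1+b_2$. If this sum is nonzero, then $\{a_1,a_2\}=\{b_1,b_2\}$ by (A). If it is zero, the same holds because $\rho=1+2a_1\ov b_1$ is real. Finally $a\ne b$, since $\rho\ne3$. Hence $(b_1,b_2)=(a_2,a_1)$ and $a_1\ne a_2$.
\end{proof}

A special row, on the other hand, determines the whole matrix.

\begin{lemma}\label{special}
If $H$ has a special row, then $H$ is a relabelling of $P(-1,\ii)$.
\end{lemma}

\begin{proof}
As the diagonal is real, we can relabel so that $r_1=(1,-1,\ii,\ii,-\ii,-\ii)$. The rows $r_2,\dots,r_5$ are orthogonal to
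\[
r_0+\ii r_1=(1+\ii,1-\ii,0,0,2,2),\quad r_0-\ii r_1=(1-\ii,1+\ii,2,2,0,0).
\]
Rows $2,3$ begin with $(1,\ii)$, so the first vector gives $h_{m4}+h_{m5}=0$ for $m=2,3$. Rows $4,5$ begin with $(1,-\ii)$, so the second gives $h_{m2}+h_{m3}=0$ for $m=4,5$. The row sums now read
\[
h_{22}+h_{23}=h_{33}+h_{23}=-1-\ii,\qquad h_{44}+h_{45}=h_{55}+h_{45}=-1+\ii.
\]
By (A) and the reality of the diagonal,
\begin{equation}\label{dita}
H=\left[\begin{array}{rrrrrr}
1&1&1&1&1&1\\
1&-1&\ii&\ii&-\ii&-\ii\\
1&\ii&-1&-\ii&u&-u\\
1&\ii&-\ii&-1&-u&u\\
1&-\ii&u&-u&-1&\ii\\
1&-\ii&-u&u&\ii&-1
\end{array}\right].
\end{equation}
Here $0=\ip{r_2}{r_4}=(\ii-1)(u+\ov u)$, so $u=\pm\ii$. Interchanging the labels $4$ and $5$ if necessary, we get $u=\ii$ and $H=P(-1,\ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{special} we may assume that no row is special. Three of the signs $h_{11},\dots,h_{55}$ are equal, say $h_{11}=h_{22}=h_{33}=\varepsilon$. By Lemma \ref{swap}, each pair of rows among $r_1,r_2,r_3$ is of exactly one of three types. The two rows agree in column $4$, or in column $5$, or in the column of the third row. In the last case their entries in columns $4$ and $5$ are interchanged.

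No type occurs twice. Any two pairs have a row in common, so if both were of the last type, the other two rows would agree in both columns $4$ and $5$. This contradicts Lemma \ref{swap}. If two pairs agreed in the same column $l\in\{4,5\}$, then the entries of $r_1+r_2+r_3$ in columns $0$ and $l$ would have modulus $3$. This vector has squared norm $18$, so its other entries would vanish:
\[
\varepsilon+h_{12}+h_{13}=\varepsilon+h_{12}+h_{23}=\varepsilon+h_{13}+h_{23}=0.
\]
Then $h_{12}=-\varepsilon/2$, which is not unimodular.

We can therefore relabel so that $r_1,r_2$ agree in column $5$, $r_1,r_3$ in column $4$, and $r_2,r_3$ in column $1$. By Lemma \ref{swap} the rows have the form
\[
\begin{array}{rcccccccl}
r_1=(\!\!&1,&\varepsilon,&x,&x',&y,&y'&\!\!),\\
r_2=(\!\!&1,&x,&\varepsilon,&y,&x',&y'&\!\!),\\
r_3=(\!\!&1,&x',&y',&\varepsilon,&y,&x&\!\!).
\end{array}
\]
Here $x'=x$ because $h_{31}=h_{21}$, and $y'=y$ because $h_{32}=h_{23}$. The row sum gives $1+\varepsilon+2(x+y)=0$.

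If $\varepsilon=-1$, then $y=-x$ and $0=\ip{r_1}{r_2}=-2\Re[x]$, so $r_1$ is special. Hence $\varepsilon=1$ and $x+y=-1$, that is, $\{x,y\}=\{\omega,\ov\omega\}$. The sums of rows $4$ and $5$ give
\[
h_{44}+h_{45}=h_{55}+h_{45}=-(1+x+2y)=1+x.
\]
By (A) and the reality of the diagonal, $h_{44}=h_{55}=1$ and $h_{45}=x$. Thus $H=P(1,x)$ with $x=\omega$ or $x=\ov\omega$.
\end{proof}

\section{The symmetric one-parameter family}\label{sec3}

The family $M_6(x)$ of \cite{MS}, later embedded in Karlsson's family \cite{K}, is given there by six formulae involving square roots. Its orthogonality relations become transparent once the factor $x$ is taken out of these entries.

\begin{theorem}[cf.\ \cite{MS}]\label{family}
Let $x=e^{\ii t}$, and let $\alpha,\beta,\delta$ be unimodular numbers with
\begin{equation}\label{par}
\alpha+\delta=-1+\ii\sin t,\qquad \beta+\ov\beta=-\cos t.
\end{equation}
Then
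\begin{equation}\label{fam}
M_6(x)=\left[\begin{array}{rrrrrr}
1&1&1&1&1&1\\
1&-1&x&x&-x&-x\\
1&x&x\delta&x\alpha&x\beta&x\ov\beta\\
1&x&x\alpha&x\delta&x\ov\beta&x\beta\\
1&-x&x\beta&x\ov\beta&-x\ov\alpha&-x\ov\delta\\
1&-x&x\ov\beta&x\beta&-x\ov\delta&-x\ov\alpha
\end{array}\right]
\end{equation}
is a symmetric complex Hadamard matrix. These matrices form a non-affine one-parameter family.
\end{theorem}

\begin{proof}
The relabelling $(23)(45)$ preserves \eqref{fam}, and clearly $\ip{r_1}{r_0}=0$. So it is enough to note that
\begin{align*}
\ip{r_2}{r_0}=\ip{r_4}{r_0}&=1+x(\ii\sin t-\cos t)=0,\\
\ip{r_2}{r_1}=-\ip{r_4}{r_1}&=-x+\cos t+\ii\sin t=0,\\
\ip{r_2}{r_3}=\ip{r_4}{r_5}&=|\alpha+\delta|^2+|\beta+\ov\beta|^2-2=0,
\end{align*}
and that the terms of $\ip{r_2}{r_4}$ and of $\ip{r_2}{r_5}$ cancel in pairs.

In an affine family the arguments of the entries range over an affine space \cite{TZ}. If our family were affine, it would contain a line along which $x=x_0e^{\ii\mu\tau}$ and $\beta=\beta_0e^{\ii\nu\tau}$ for all real $\tau$, with $\mu\ne0$. This contradicts $2\Re[\beta]=-\Re[x]$, since the right side oscillates with amplitude $1$, while the left side is constant or has amplitude $2$.
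\end{proof}

Put $\sigma=-1+\ii\sin t$ and $\kappa=\sqrt{4-|\sigma|^2}/|\sigma|$. For every $t$, a solution of \eqref{par} is
\begin{equation}\label{branch}
\alpha=\frac\sigma2(1-\ii\kappa),\quad \delta=\frac\sigma2(1+\ii\kappa),\quad
\beta=-\frac{\cos t+\ii\sqrt{4-\cos^2t}}{2}.
\end{equation}
Since $x^2-2x-1=2x\sigma$, $x^2+2x-1=-2x\ov\sigma$ and $x^2+1=2x\cos t$, these are the formulae of \cite{MS} when $\cos t>0$. When $\cos t<0$, their formulae use $\ov\beta$ in place of $\beta$.

\begin{observation}[\cite{MS}]
For $-\pi/2\le t\le0$ the choice \eqref{branch} gives a continuous path from a matrix equivalent to $D_6$ to one equivalent to $F_6$.
\end{observation}

\begin{proof}
At $t=-\pi/2$ we have $\alpha=-1$ and $x=\beta=\delta=-\ii$. Divide each row by its entry in column $1$, and interchange columns $0,1$ and columns $2,3$. The result is \eqref{dita} with $u=-\ii$. At $t=0$ we have $\alpha=\omega$ and $\beta=\delta=\ov\omega$. Listing the rows and columns in the order $0,2,3,1,4,5$ gives $F_2\otimes\ov F_3$, which is equivalent to $F_6$.
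\end{proof}

To sum up, the classification follows from the identity \eqref{key} together with elementary facts about unit vectors. Symmetry and $h_{jj}=h_{kk}$ already imply that the two triples in Lemma \ref{swap} have equal sums and a real inner product. Thus Lemma \ref{triples} applies to any two equal diagonal entries $h_{jj},h_{kk}$ with $j,k\ge1$, real or not, and it may be of use for symmetric matrices with other diagonals.

\end{document}
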